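\documentclass[11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,array}

\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\Spin}{{\mathrm{Spin}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\FJ}{{\mathrm{FJ}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title{A short proof of multiplicity one for exceptional Weil representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract}
We give a direct proof of the theorem of Hanzer and Savin on the irreducible quotients of the Weil
representations of the $p$-adic groups $\SL_6$, $\Spin_{12}$ and $E_7$. It does not require computing a theta correspondence.
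\end{abstract}

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, and $\mathscr G$ is the group of $F$-points of the simply connected
Chevalley group of type $D_4$, $E_6$, $E_7$ or $E_8$. Roots are normalized by $(\gamma,\gamma)=2$, and $U_\gamma\cong F$ is
the root group of $\gamma$. The groups $U_\delta$ with $(\delta,\gamma)>0$ generate a Heisenberg group $\mathscr U_\gamma$ with
center $U_\gamma$, in which the commutator pairs $U_\delta$ with $U_{\gamma-\delta}$.

Write $\beta$ for the highest root, and put $U=U_\beta$ and $\mathscr U=\mathscr U_\beta$. The root groups of $\pm\beta$ generate
a copy of $\SL_2$, in which $U$ is upper triangular. The root groups of the roots perpendicular to $\beta$ generate a group $G$.
It commutes with $\SL_2$ and acts on the symplectic space $V=\mathscr U/U$. The four cases are listed below, together with
an integer $n$ that will be used throughout.
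\[
\begin{array}{c||c|c|c|c}
\mathscr G & D_4 & E_6 & E_7 & E_8 \\ \hline
G & \SL_2^3 & \SL_6 & \Spin_{12} & E_7 \\ \hline
\dim V & 8 & 20 & 32 & 56 \\ \hline
n & 2 & 3 & 4 & 6
\end{array}
\]
For a non-trivial character $\psi$ of $U$, the irreducible representation $\Omega_\psi$ of $\mathscr U$ with central character $\psi$
extends to $G\ltimes\mathscr U$, and the extension is unique because $G$ is perfect. The resulting Weil representation of $G$
is related to the minimal representation $\Pi$ of $\mathscr G$ through the basic property of the latter (\cite{KS}, \cite{GS}):
\begin{equation}\label{E:minimal}
\Pi_{U_\gamma,\psi'} \text{ is an irreducible $\mathscr U_\gamma$-module, for every root $\gamma$ and every character $\psi'\neq 1$.}
\end{equation}
In particular $\Pi_{U,\psi}\cong\Omega_\psi$. If $\sigma$ and $\pi$ are irreducible representations of $\SL_2$ and $G$, one calls $\pi$ a
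\emph{lift} of $\sigma$ when $\sigma\otimes\pi$ is a quotient of $\Pi$.

The decomposition of $\Omega_\psi$ is an instance of the relative Langlands duality of \cite{BZSV}, and was considered from that point of view
in \cite{MWZ}. For $\mathscr G$ of type $E$, Hanzer and Savin \cite[Theorem 6.5]{HS} proved that every irreducible $\pi$ satisfies
\[
\dim\Hom_G(\Omega_\psi,\pi)\leq 1,
\]
with equality if and only if $\pi$ is a lift of a $(U,\psi)$-generic $\sigma$. We give a shorter proof; see
Theorem \ref{T:main}. It also covers $D_4$, where the trivial representation has to be excluded from the criterion for equality.
Related dual pairs have since been treated by other methods in \cite{BGS} and \cite{Sav}.

\vskip 5pt

As in \cite{HS}, the theorem is deduced from the fact that the $\SL_2$-module
\[
\Theta(\pi)=(\Pi\otimes\pi^\vee)_G
\]
is irreducible or zero. Hanzer and Savin reach this fact by first determining the lift of every $\sigma$ to $G$, and then proving that
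$\Theta(\pi)$ has finite length. This takes two parabolic filtrations of $\Pi$, the composition series of degenerate principal series
of $G$ and $\Spin_{2n}$, and the explicit classical theta correspondence for $\SL_2\times\Spin_{2n}$. None of these is needed for our proof,
which uses about $\Pi$ only \eqref{E:minimal} and that $\Pi$ is irreducible and non-trivial.

The reason is Lemma \ref{L:regular}: if a non-zero tensor product $A\otimes B$ of \emph{arbitrary} smooth representations is a quotient of the
regular representation of $\SL_2$, then $A$ is irreducible. There are two exact functors, involving only the action of $G$, with
\[
\Pi\ \longmapsto\ \omega\ \longmapsto\ C_c(\SL_2),
\]
where $\omega$ is the Weil representation of $\SL_2\times\Spin_{2n}$. We apply them to the surjection $\Pi\to\Theta(\pi)\otimes\pi$.
If $\pi$ survives, the lemma applies, and we need not know what has become of $\pi$. If it does not, $\Theta(\pi)$ is a quotient of
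$\omega_{\Spin_{2n}}$ or of $\Pi_G$. In Sections \ref{S:classical} and \ref{S:trivial} we show that each of these is a quotient of a single
principal series of $\SL_2$, which is irreducible in type $E$.

\vskip 5pt

The chain of functors is essentially that of \cite[Proposition 5.1 and Lemma 4.1]{HS}, and we reprove what we need of it.
The first is Weissman's Fourier-Jacobi functor \cite{Wei}, which Karasiewicz and Savin \cite{KaS} had used to pass from an exceptional correspondence to a classical one.
For the second we use the stable range computation of Howe and Li (see \cite{Li}).
The regular representation already yields irreducibility at the end of the proof of \cite[Lemma 4.3]{HS},
for finite length lifts of irreducible representations of $\Spin_{2n}$. Our contribution is to remove these hypotheses and to treat $\Pi_G$ directly.

The proof is complete at the end of Section \ref{S:main}. Section \ref{S:forward} is a complement, in which we recover the fact that every $\sigma$ has exactly one lift.
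We do not revisit the Langlands parameters computed in \cite[Sections 7 and 8]{HS}.

\section{Quotients of the regular representation}\label{S:regular}

In this section we list the general facts that will be used and prove the key lemma. All representations are smooth, and $C_c$ denotes
locally constant, compactly supported functions.

\subsection{Standard facts}\label{SS:facts}

Let $W=F^2$ be the space of row vectors, with a symplectic form $\langle\,,\rangle$. Let $I_k$ be the representation of $\SL_2$,
by right translation, on the locally constant functions $\phi$ on $W\setminus\{0\}$ such that
\[
\phi(aw)=|a|^{-k}\phi(w),\qquad a\in F^\times .
\]
It is the normalized principal series attached to $|\cdot|^{k-1}$. Hence $I_k$ is irreducible for $k>2$, while $I_2$ has a unique maximal submodule,
with trivial quotient. An irreducible representation $\sigma$ of $\SL_2$ has $\dim\sigma_{U,\psi}\leq1$, and it is called $(U,\psi)$-generic if equality holds.

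Next, let $X$ be a representation of a finite dimensional $F$-vector space $Y$. Then $X$ is the space of compactly supported sections
of a sheaf on the dual group of $Y$, with stalks $X_{Y,\xi}$, and the functors $X\mapsto X_{Y,\xi}$ are exact \cite{BZ}. This has the following usual consequences.
\begin{itemize}
\item[(a)] If $Y$ acts non-trivially, then $X_{Y,\xi}\neq0$ for some $\xi\neq1$.
\item[(b)] If $X=C_c(S)$ and $(yf)(s)=\xi_s(y)f(s)$, with $s\mapsto\xi_s$ continuous, then restriction of functions gives $X_{Y,\xi}\cong C_c(\{s:\xi_s=\xi\})$.
\item[(c)] Suppose that $Y$ is the standard representation of $\SL_2$, that $\SL_2\ltimes Y$ acts on $X$, and that $\xi\neq1$ is fixed by $U$.
Let $\lambda:X\to X_{Y,\xi}$ be the projection. As the non-trivial characters of $Y$ form one orbit, $v\mapsto(g\mapsto\lambda(gv))$ is an isomorphism from
$\ker(X\to X_Y)$ onto the compactly induced representation $\ind_U^{\SL_2}X_{Y,\xi}$.
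\end{itemize}

Finally, we use two facts from \cite[Chapter 2]{MVW}. A representation of a Heisenberg group with a non-trivial central character
is a direct sum of copies of the unique irreducible one (Stone-von Neumann). For an irreducible representation $\pi$ of $G$, the maximal $\pi$-isotypic quotient of $\Pi$
is $\Theta(\pi)\otimes\pi$, and likewise with the two groups interchanged. Thus $\pi$ is a lift of $\sigma$ if and only if $\sigma$ is a quotient of $\Theta(\pi)$.

\subsection{The key lemma}

\begin{lemma}\label{L:regular}
Let $A$ and $B$ be non-zero representations of $\SL_2$. If $A\otimes B$ is a quotient of the regular representation of $\SL_2\times\SL_2$ on $C_c(\SL_2)$,
then $A$ is irreducible.
\end{lemma}
\begin{proof}
Regard $A$ as a left module and $B$ as a right module over the convolution algebra $\mathcal H=C_c(\SL_2)$. The surjection
$q:\mathcal H\to A\otimes B$ is a map of bimodules, so for $f\in\mathcal H$
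\[
\mathcal H\,q(f)=q(\mathcal H*f)=q(\mathcal H)f=A\otimes Bf.
\]
By smoothness $q(f)\in\mathcal H\,q(f)$. Hence $q(f)=0$ if and only if $Bf=0$, and the kernel of $q$ depends on $B$ alone.
If $A'$ is a non-zero quotient of $A$, the composite $\mathcal H\to A\otimes B\to A'\otimes B$ therefore has the same kernel as $q$. So $A\to A'$ is injective.
\end{proof}

\section{The pair $\SL_2\times\Spin_{2n}$}\label{S:classical}

Here we carry the lemma over to a classical Weil representation. Let $E$ be the split quadratic space of dimension $2n$, let $D=\Spin(E)$,
and let $\pm e_1,\ldots,\pm e_n$ be the weights of $E$. The roots $e_i+e_j$ give the abelian radical $N$ of a Siegel parabolic subgroup of $D$, and the
roots $e_i-e_j$ give a subgroup $\SL_n$ of its Levi factor.

Let $\omega$ be the Weil representation of $\SL_2\times D$ attached to the symplectic space $W\otimes E$ and a character $\psi'\neq1$ of $F$.
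Its Schr\"odinger model (\cite[Chapter 2]{MVW}, \cite[II.4]{Kud}) is $C_c(W^n)$, where $w\in W^n$ is viewed as the $n\times2$ matrix with rows $w_i$, and
\begin{equation}\label{E:model}
\begin{aligned}
(gf)(w)&=f(wg), && g\in\SL_2,\\
(mf)(w)&=|\det m|\,f(m^{\top}w), && m\text{ in the Levi factor},\\
(bf)(w)&=\psi'\Big(\sum_{i<j}b_{ij}\langle w_i,w_j\rangle\Big)f(w), && b=(b_{ij})\in N.
\end{aligned}
\end{equation}
In the second line $m$ is identified with its image in $\GL_n$.

\begin{prop}\label{P:classical}
The representation $\omega$ has the following properties.
\begin{enumerate}
\item Let $A\otimes B$ be a non-zero quotient of $\omega$, where $A$ is a representation of $\SL_2$ and $B$ one of $D$. If $D$ acts non-trivially on $B$, then $A$ is irreducible.
\item The space of coinvariants $\omega_D$ is a quotient of $I_n$.
\end{enumerate}
\end{prop}
\begin{proof}
Write characters of $N$ as $\xi(b)=\psi'(\sum b_{ij}\xi_{ij})$. By (b),
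\[
\omega_{N,\xi}\cong C_c(S_\xi),\qquad S_\xi=\{w:\langle w_i,w_j\rangle=\xi_{ij}\text{ for all }i<j\}.
\]

(1) Some root group of $D$ acts non-trivially on $B$. After changing the signs of some $e_i$, we may assume that it lies in $N$.
By (a), $B_{N,\xi}\neq0$ for some $\xi\neq1$, and we have a surjection
\[
C_c(S_\xi)\to A\otimes B_{N,\xi}.
\]
In particular $S_\xi$ is not empty. Conjugating $\xi$ by $\SL_n$, that is, performing row operations, we may assume that $S_\xi$ has a point
with $w_i=0$ for $i>2$. Then $c=\xi_{12}$ is the only non-zero coordinate of $\xi$. At any point of $S_\xi$, the rows $w_1,w_2$ form a basis of $W$ and
the other rows are orthogonal to both, hence zero. Thus $S_\xi$ is the set of $2\times2$ matrices of determinant $c$.
The upper left $\SL_2\subseteq\SL_n$ fixes $\xi$ and acts on $S_\xi$ from the left, while the $\SL_2$ of the dual pair acts from the right.
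Both actions are simply transitive. So a choice of base point identifies $C_c(S_\xi)$ with the regular representation, and Lemma \ref{L:regular} applies.

(2) Let $S$ be the set of matrices of rank one. Then $\omega_D$ is a quotient of $\omega_N=C_c(S\cup\{0\})$. The Levi factor acts on the line $\omega_N/C_c(S)$
by the non-trivial character $|\det m|$, so $C_c(S)$ already maps onto $\omega_D$. The points of $S$ are the products $xw$ of a non-zero column $x\in F^n$
and a non-zero row $w\in W$. A continuous choice of representatives $w$ for the points of $\mathbb P(W)$ identifies $S$ with $(F^n\setminus\{0\})\times\mathbb P(W)$,
and $\SL_n$ acts transitively on the first factor, preserving $dx$. Therefore
\[
f\longmapsto\phi(w)=\int_{F^n}f(xw)\,dx
\]
identifies $C_c(S)_{\SL_n}$ with $I_n$.
\end{proof}

The second statement is a variant of a theorem of Rallis \cite{Ral}.

\section{The Fourier-Jacobi functor}\label{S:FJ}

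We now find $\omega$ in the minimal representation. Let $\alpha$ be any root of $G$, put $Z=U_\alpha$, and let $\psi'$ be a non-trivial character of $Z$.
The group $\mathscr U_\alpha$ is the product of two commuting Heisenberg groups with center $Z$. The first, $H\subset G$, is given by the roots $\delta$ of $\mathscr U_\alpha/Z$
with $(\delta,\beta)=0$. The second, $H'$, is given by those with $(\delta,\beta)=\pm1$.

A root with $(\delta,\alpha)=(\delta,\beta)=1$ has the form $\frac12(\alpha+\beta)+e$, where $e$ is a unit vector perpendicular to $\alpha$ and $\beta$.
These unit vectors have integral inner products, and they occur in opposite pairs since $\alpha+\beta-\delta=-s_\alpha s_\beta\delta$ is a root.
So they are the vectors $\pm e_i$ for an orthonormal set $\{e_i\}$, and the roots of $H'/Z$ are
\[
\tfrac12(\alpha\pm\beta)\pm e_i .
\]
The group $H$ is the Heisenberg subgroup of $G$ attached to $\alpha$, so $\dim H/Z=0,8,16,32$ in the four cases. Comparison with the table gives
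\[
\dim H/Z=8(n-2),\qquad \dim H'/Z=4n .
\]
Thus $i$ runs from $1$ to $n$. Each vector $\pm e_i\pm e_j$, $i\neq j$, is a difference of two roots with inner product $1$, hence a root.
These roots define a homomorphism from $D=\Spin_{2n}$ to $G$, whose image centralizes $Z$ and normalizes $H$ and $H'$. The list of weights shows that
$H'/Z\cong W\otimes E$ as a symplectic $\SL_2\times D$-module.

Let $\omega$ and $\rho$ be the irreducible representations of $H'$ and $H$ with central character $\psi'$, and let $\SL_2\times D$ act on $\omega$ as in Section \ref{S:classical}.
By \eqref{E:minimal},
\begin{equation}\label{E:tensor}
\Pi_{Z,\psi'}\cong\omega\otimes\rho .
\end{equation}
For $g\in\SL_2\times D$, the operator $\Pi(g)(\omega(g)^{-1}\otimes1)$ commutes with $H'$, so by Schur's lemma it has the form $1\otimes\rho(g)$. This defines an action of $\SL_2\times D$
on $\rho$, compatible with that of $H$, for which \eqref{E:tensor} is equivariant. Since $\SL_2$ commutes with $H$ and is perfect, it acts trivially on $\rho$.
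To a representation $\pi$ of $G$ we attach the $D$-module
\[
\FJ(\pi)=\Hom_H(\rho,\pi_{Z,\psi'}).
\]

\begin{prop}\label{P:FJ}
The functor $\FJ$ is exact and commutes with direct sums, and $\FJ(\pi)=0$ only if $\pi_{Z,\psi'}=0$. Moreover $\FJ(\Pi)\cong\omega$ as $\SL_2\times D$-modules.
\end{prop}
\begin{proof}
The Stone-von Neumann theorem gives a natural isomorphism $\FJ(\pi)\otimes\rho\cong\pi_{Z,\psi'}$, which implies the first sentence. The second follows from \eqref{E:tensor}.
\end{proof}

The factorization \eqref{E:tensor} also tells us how co-roots act. Call a set $\Lambda$ of roots a \emph{polarization} for a root $\gamma$ if it consists of one root
from each pair $\{\delta,\gamma-\delta\}$ with $(\delta,\gamma)=1$.

\begin{cor}\label{C:line}
Let $\Lambda$ be a polarization for $\gamma$. The coinvariants of $\Pi_{U_\gamma,\psi'}$ under the groups $U_\delta$, $\delta\in\Lambda$, form a line.
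If $\eta$ is a root perpendicular to $\gamma$, then $\eta^\vee(a)$ acts on this line by $|a|^{s}$, where $s=\frac12\sum_{\delta\in\Lambda}(\delta,\eta)$.
\end{cor}
\begin{proof}
Conjugating by the Weyl group, we may assume that $\eta=\beta$, and then take $\alpha=\gamma$. Realize $\Pi_{Z,\psi'}$ in the Schr\"odinger model $C_c(F^\Lambda)$, where
$u\in U_\delta$ acts by multiplication by $\psi'(ux_\delta)$. By (b) the coinvariants are given by evaluation at $0$, so it is enough to show that
\[
(\beta^\vee(a)f)(x)=|a|^sf\big((a^{(\delta,\beta)}x_\delta)_{\delta\in\Lambda}\big).
\]
If $\Lambda$ contains all the roots $\frac12(\alpha\pm\beta)+e_i$, then $s=0$ and this follows from \eqref{E:tensor} and the first line of \eqref{E:model}.
Replacing one $\delta\in\Lambda$ by $\alpha-\delta$ changes the model by a Fourier transform in $x_\delta$, which turns the formula for the old polarization into that for the new one.
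\end{proof}

\section{Lift of the trivial representation}\label{S:trivial}

The functor $\FJ$ kills the trivial representation of $G$, so $\Theta(1_G)=\Pi_G$ needs a separate argument. The groups $Y$ and $R$ below also appear in
\cite[Section 3]{HS}, where they serve to study lifts of supercuspidal representations.

\begin{prop}\label{P:trivial}
The $\SL_2$-module $\Pi_G$ is a quotient of $I_{2n-2}$.
\end{prop}
\begin{proof}
Consider the roots $\gamma=\frac12(\alpha-\beta)+e_1$ and $\gamma'=\gamma+\beta$. The abelian group $Y=U_\gamma U_{\gamma'}$ is normalized by $\SL_2$ and is its standard representation.
The character $\xi$ of $Y$ that equals $\psi'$ on $U_\gamma$ and $1$ on $U_{\gamma'}$ is fixed by $U$. Since $(\gamma,\beta)=-1$, the set
\[
\Lambda=\{\delta:(\delta,\gamma)=1,\ (\delta,\beta)\geq0\}
\]
is a polarization for $\gamma$. If $\delta\in\Lambda$ and $(\delta,\beta)>0$, then $(\delta,\gamma')\geq2$ and so $\delta=\gamma'$. Hence the roots in
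$\Lambda\setminus\{\gamma'\}$ give a subgroup $R$ of $G$. It commutes with $\SL_2$ and with $Y$. Put
\[
X=\ker(\Pi_R\to\Pi_{RY}).
\]

The natural map $X\to\Pi_G$ is surjective. Indeed, its cokernel is the space of coinvariants of $\Pi$ under the group generated by $G$ and $Y$.
The Weyl group of $G$ is transitive on the roots with $(\delta,\beta)=1$, which are the weights of the minuscule representation $V$, and likewise on those with $(\delta,\beta)=-1$.
So this group contains $U_\delta$ for all $\delta\neq\pm\beta$ and, by taking commutators, $U_{\pm\beta}$ too. It is therefore $\mathscr G$, and $\Pi_{\mathscr G}=0$.

We now compute $X$. By Corollary \ref{C:line}, $\ell=(\Pi_R)_{Y,\xi}$ is a line. The vector $\alpha+\beta$ is the sum of the two roots $\frac12(\alpha+\beta)\pm e_2$, both perpendicular to $\gamma$.
By the same corollary, $t(a)=\alpha^\vee(a)\beta^\vee(a)$ acts on $\ell$ by $|a|^k$, where
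\[
2k=\sum_{\delta\in\Lambda}(\delta,\alpha+\beta).
\]
The roots $\gamma'$ and $\alpha$ belong to $\Lambda$ and contribute $2$ each. Any other $\delta\in\Lambda$ contributes $(\delta,\alpha)$, which is $0$ or $1$ because $U_\delta$ and $U_\alpha$ commute.
The roots of $G$ with $(\delta,\alpha)=1$ are those of $H/Z$, and they form $4(n-2)$ pairs $\{\delta,\alpha-\delta\}$. In each pair the inner products with $\gamma$ lie in $\{0,\pm1\}$ and add up to $1$,
so exactly one member belongs to $\Lambda$. Thus $2k=4+4(n-2)$, that is, $k=2n-2$.

The group $U$ acts on $\ell$ by a character invariant under conjugation by $t(a)$, hence trivially. By (c),
\[
X\cong C_c(U\backslash\SL_2)=C_c(W\setminus\{0\}),
\]
where the coset of $g$ corresponds to the bottom row of $g$. For the projection $\lambda:\Pi_R\to\ell$ and $g\in\SL_2$ we have
\[
\lambda(g\,\alpha^\vee(a)v)=\lambda(t(a)\beta^\vee(a)^{-1}gv)=|a|^k\lambda(\beta^\vee(a)^{-1}gv).
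\]
In other words $(\alpha^\vee(a)f)(w)=|a|^kf(aw)$. The map $f\mapsto\int_{F^\times}|a|^kf(aw)\,d^\times a$ identifies the coinvariants of this action with $I_k$.
As $\alpha^\vee(a)\in G$, the surjection $X\to\Pi_G$ factors through them.
\end{proof}

\section{Multiplicity one}\label{S:main}

It remains to combine the three propositions.

\begin{prop}\label{P:irreducible}
Let $\pi$ be an irreducible representation of $G$. If $G=\SL_2^3$, assume that at least two of the factors act non-trivially. Then $\Theta(\pi)$ is irreducible or zero.
\end{prop}
\begin{proof}
Suppose that $\Theta(\pi)\neq0$. If $\pi$ is trivial, then $n>2$ by our assumption, and Proposition \ref{P:trivial} shows that $\Theta(\pi)$ is the irreducible representation $I_{2n-2}$.

Otherwise some root group $Z=U_\alpha$ of $G$ acts non-trivially on $\pi$, and by (a) we can choose $\psi'$ so that $\FJ(\pi)\neq0$.
Applying Proposition \ref{P:FJ} to $\Pi\to\Theta(\pi)\otimes\pi$, we obtain a surjection
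\[
\omega\to\Theta(\pi)\otimes\FJ(\pi).
\]
If $D$ acts non-trivially on $\FJ(\pi)$, then $\Theta(\pi)$ is irreducible by Proposition \ref{P:classical}(1). For $G=\SL_2^3$ our assumption puts us in this case, because
$H=Z$ and $D$ is the product of the two factors not containing $Z$. If $D$ acts trivially, then $n>2$, and Proposition \ref{P:classical}(2) shows that $\Theta(\pi)$ is the irreducible representation $I_n$.
\end{proof}

\begin{thm}\label{T:main}
For every irreducible representation $\pi$ of $G$,
\[
\dim\Hom_G(\Omega_\psi,\pi)\leq1 .
\]
If $\mathscr G$ has type $E_6$, $E_7$ or $E_8$, equality holds if and only if $\pi$ is a lift of an irreducible $(U,\psi)$-generic representation of $\SL_2$.
In type $D_4$ the same criterion holds for all non-trivial $\pi$.
\end{thm}
\begin{proof}
The space $\Hom_G(\Omega_\psi,\pi)$ is the linear dual of
\[
(\Pi_{U,\psi}\otimes\pi^\vee)_G\cong\Theta(\pi)_{U,\psi}.
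\]
When Proposition \ref{P:irreducible} applies, either $\Theta(\pi)=0$ and $\pi$ is not a lift, or $\Theta(\pi)$ is the one irreducible representation of which $\pi$ is a lift.
The theorem then follows from the uniqueness of Whittaker functionals for $\SL_2$.

This leaves $G=\SL_2^3$ and, up to the order of the factors, $\pi=\pi_1\otimes1\otimes1$. Here $V=W\otimes W\otimes W$, so $\Omega_\psi$ is itself the representation $\omega$ of Section \ref{S:classical}, with $n=2$ and $D$ the product of the last two factors.
By Proposition \ref{P:classical}(2), $\Hom_G(\Omega_\psi,\pi)$ embeds in $\Hom_{\SL_2}(I_2,\pi_1)$. The latter is a line if $\pi_1$ is trivial, and zero otherwise.
In the second case $\Theta(\pi)_{U,\psi}=0$, so $\Theta(\pi)$ has no $(U,\psi)$-generic quotient.
\end{proof}

\noindent Remark: The exception in type $D_4$ is necessary. Evaluation at $0$ in the Schr\"odinger model $C_c(E)$ shows that $\omega_D\neq0$. Being a quotient of $I_2$, it has a trivial quotient,
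so $\Hom_G(\Omega_\psi,1_G)\neq0$. But by Proposition \ref{P:trivial} the only possible irreducible quotient of $\Theta(1_G)$ is the trivial representation, which is not generic.

\section{Lift from $\SL_2$ to $G$}\label{S:forward}

Nothing in this section is used above. We assume that $\mathscr G$ has type $E$ and recover the existence and uniqueness of lifts from \cite[Theorem 5.5]{HS}.
Our argument handles all $\sigma$ except $I_n$ and $I_{2n-2}$. For these two we follow \cite[Section 2]{HS}, and need two further published results.
Let $\mathcal O\subset V$ be the orbit of highest weight vectors, let $P\subset G$ be the stabilizer of the highest weight line, and let $\varpi$ be the character by which $P$ acts on that line.
One has $\delta_P^{1/2}=|\varpi|^{2n-3}$.
\begin{itemize}
\item By \cite[Theorem 6.1]{MS}, the kernel of $\Pi_U\to\Pi_{\mathscr U}$ is $C_c(\mathcal O)$, with the natural action of $G$ and with $(\beta^\vee(a)f)(x)=|a|^{2n-2}f(ax)$.
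On $\Pi_{\mathscr U}$ the element $\beta^\vee(a)$ acts through the characters $|a|^n$ and $|a|^{2n-2}$.
\item By \cite{Wei}, the normalized induced representation $\Ind_P^G|\varpi|^{s}$ has length two and a unique irreducible quotient for $s=n-1$ and $s=2n-3$.
\end{itemize}

\begin{prop}
Every irreducible representation $\sigma$ of $\SL_2$ has exactly one lift. Consequently, lifting is a bijection from the irreducible $(U,\psi)$-generic representations of $\SL_2$
onto the irreducible quotients of $\Omega_\psi$.
\end{prop}
\begin{proof}
The lifts of $\sigma$ are the irreducible quotients of $\Theta(\sigma)=(\Pi\otimes\sigma^\vee)_{\SL_2}$. Fix $\alpha$ and $\psi'$. All such pairs are now conjugate under $G$, so
$\FJ$ kills only modules with trivial action. Let $\xi$ be the character of $N$ whose only non-zero coordinate is $\xi_{12}=1$. Since $n>2$, the conjugates of $N$ generate $D$, and
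$\SL_n$ can rescale $\xi_{12}$. Thus the proof of Proposition \ref{P:classical}(1) gives $B_{N,\xi}\neq0$ for this particular $N$ and $\xi$.

The functor $\mathcal F=\FJ(\cdot)_{N,\xi}$ is exact, commutes with direct sums, and takes $\Pi$ to $C_c(\SL_2)$. Hence
\[
\mathcal F(\Theta(\sigma))\cong(C_c(\SL_2)\otimes\sigma^\vee)_{\SL_2}\cong\sigma^\vee
\]
is irreducible, and $\Theta(\sigma)\neq0$. Suppose that $\mathcal F$ kills no non-zero quotient of $\Theta(\sigma)$. Then it kills every proper submodule, and so it kills their sum.
That sum is therefore the unique maximal submodule, as required.

Suppose instead that $\mathcal F(B)=0$ for a non-zero quotient $B$ of $\Theta(\sigma)$. Then either $G$ acts trivially on $B$, or $\FJ(B)\neq0$ and $D$ acts trivially on $\FJ(B)$.
By Propositions \ref{P:trivial} and \ref{P:classical}(2), $\sigma\cong I_k$ with $k=2n-2$ or $k=n$. As $I_k\cong I_{2-k}$, the character $|a|^{2-k}$ is a quotient of $\sigma_U$.
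So $\Theta(\sigma)$ is a quotient of the $|a|^{2-k}$-coinvariants of $\Pi_U$. Because $2-k<0$, these receive no contribution from $\Pi_{\mathscr U}$.
Those of $C_c(\mathcal O)$ are the functions on $\mathcal O$ with $\phi(ax)=|a|^{4-2n-k}\phi(x)$, that is, $\Ind_P^G|\varpi|^{k-1}$.
Thus $\Theta(\sigma)$ is a non-zero quotient of this representation, and it has a unique irreducible quotient.

The last assertion follows from Theorem \ref{T:main} and Proposition \ref{P:irreducible}.
\end{proof}

\end{document}
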